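\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Property}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}

\title{The Area of Polyline Right Angle Crossing Drawings\\ of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a right angle crossing (RAC) drawing, edges are polylines that may cross only perpendicularly. Some planar graphs need quadratic area in every planar grid drawing, and the same holds for straight-line RAC drawings. With a constant number of bends per edge, RAC drawings of subquadratic area were known for planar graphs of sublinear maximum degree. The general case remained open.

We settle this problem and show that the best exponent that a constant number of bends can approach is $4/3$. (i)~Every $n$-vertex planar graph has a RAC drawing with ten bends per edge in $O(n^{3/2})$ area. (ii)~For every $\varepsilon>0$, it has one with $O(1/\varepsilon)$ bends per edge in $O(n^{4/3+\varepsilon})$ area. (iii)~For every constant number of bends, some planar graphs need area $n^{4/3}/(\log n)^{O(1)}$. Both upper bounds hold for all graphs with $O(n)$ edges.
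\end{abstract}

\section{Introduction}

Every planar graph with $n$ vertices has a planar straight-line drawing on a grid of area $O(n^2)$, and nested triangles show that this is optimal even if edges may bend~\cite{FPP}. Crossings can save much of this area. For instance, planar graphs of maximum degree four have orthogonal layouts with crossings in $O(n\log^2 n)$ area~\cite{Leiserson,Valiant}.

\emph{Right angle crossing} (RAC) drawings, introduced by Didimo, Eades and Liotta~\cite{DEL}, keep the perpendicular crossings of orthogonal layouts but allow all slopes, and hence all degrees; see~\cite{DLM} for a survey. A basic question is whether they break the quadratic barrier for all planar graphs. Without bends they do not~\cite{ACDFKS}. Angelini, Di Battista, Didimo, Frati, Hong, Kaufmann, Liotta and Lubiw~\cite{Subquadratic} proved that planar graphs of maximum degree $\Delta$ have $4$-bend RAC drawings of area $O(n\sqrt{\Delta n})$, which is subquadratic only if $\Delta=o(n)$. F\"orster and Kaufmann~\cite{FK} obtained area $O(n^2)$ with eight bends for all graphs. To our knowledge, for planar graphs of unrestricted degree and a large constant number of bends, no bound between $\Omega(n)$ and $O(n^2)$ was known.

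In this work, we determine the exponent. Let $A_b(n)$ be the least area in which every $n$-vertex planar graph has a RAC drawing with at most $b$ bends per edge. We prove the following.

\begin{itemize}
\item In Section~\ref{sec:ten} we show that every graph with $m$ edges has a $10$-bend RAC drawing of area $O(m^{3/2})$ (see Theorem~\ref{thm:ten}). Thus all planar graphs have RAC drawings of subquadratic area.

\item In Section~\ref{sec:upper} we reduce the area to $O(m^{4/3+\varepsilon})$, using $O(1/\varepsilon)$ bends per edge (see Theorem~\ref{thm:upper}). Here a vertex may have far more edges than the grid has rows and columns, and our drawing uses polynomially many slopes at its crossings.

\item In Section~\ref{sec:lower} we show that $A_b(n)\ge n^{4/3}/(\log n)^{O(1)}$ for every fixed $b$ (see Theorem~\ref{thm:lower}). The main step is that a RAC drawing of $K_{2,n}$ has a side of nearly linear length or has area nearly $n^{4/3}$ at least.
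\end{itemize}

Our constructions use three known techniques. Tilted perpendicular slopes, which provide many more tracks than there are rows, were used for dense graphs in~\cite{FK,RE}. Confining all segments outside two perpendicular slopes to private crossing-free regions is a technique from~\cite{apRAC}. The recursive layout in Section~\ref{sec:frame} is a variant of the H-tree of VLSI design; see~\cite{Leiserson}. The results closest to our lower bound are the bounds for \emph{planar} drawings of $K_{2,n}$ by Biedl, Chan and L\'opez-Ortiz~\cite{BCL} and by Frati~\cite{Frati}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple. We assume that they have no isolated vertices; for planar graphs this can be ensured by adding edges. In a \emph{$b$-bend RAC drawing}, each edge is a polyline with at most $b$ bends, and vertices and bends are distinct points of $\Z^2$. Apart from the endpoints that they share at a vertex or along an edge, two segments meet only by crossing at a right angle in their interiors. If the bounding box has $W$ columns and $H$ rows, the drawing is on a $W\times H$ grid and its \emph{area} is $WH$.

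An integer vector $v$ is \emph{primitive} if its coordinates are coprime. We write $v^\perp$ for its counterclockwise rotation by $90^\circ$, and $\Lambda_v=\Z v+\Z v^\perp$. A \emph{$v$-line} is a line parallel to $v$ or $v^\perp$ through a point of $\Lambda_v$. Consecutive parallel $v$-lines are $|v|$ apart, and perpendicular ones meet in $\Lambda_v$. In contrast, the lines parallel to $v$ through arbitrary grid points are $1/|v|$ apart. The following property lets us use all of them.

\begin{prop}\label{prop:coset}
Let $v$ be primitive, and let $p\neq p'$ be grid points with $|p-p'|<|v|$. If $\pi$ and $\pi'$ are paths along $v$-lines with ends and bends in $\Lambda_v$, then $p+\pi$ and $p'+\pi'$ meet only in proper right angle crossings.
\end{prop}
\begin{proof}
The points $p$ and $p'$ are not congruent modulo $\Lambda_v$. Since $v$ is primitive, all grid points on a line parallel to $v$ or $v^\perp$ are congruent. So no end or bend of one path lies on a line that supports a segment of the other.
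\end{proof}

\noindent We also need the following result.

\begin{prop}[Frati~\cite{Frati}]\label{prop:frati}
Every planar polyline drawing of $K_{2,n}$ on a $W\times H$ grid has $\max\{W,H\}=\Omega(n)$.
\end{prop}

\section{10-bend RAC drawings}\label{sec:ten}

In this section, we describe a routing gadget that already gives subquadratic area. For integers $t\ge1$ and $s\ge10$, put
\[
q=st,\qquad \lambda=sq,\qquad u=(q,1),\qquad\text{so that}\quad t\lambda=q^2 .
\]
A \emph{station} consists of $t$ \emph{rails} with $t$ \emph{ports} each. Relative to the origin of the station, which is a grid point, the ports of rail $k\in\{0,\dots,t-1\}$ are $(k\lambda+10i,0)$ for $1\le i\le t$. The \emph{box} of the station is $[0,q^2]\times[0,\lambda)$.

\begin{lemma}\label{lem:station}
Consider stations that are vertical translates of each other, at distances at least $\lambda$ and at most $O(q^2)$. Every matching of their ports has a RAC drawing with at most ten bends per path in which all paths leave their ports vertically upwards. A path between two ports of one station has at most eight bends and stays in its box. The other paths stay in the boxes and in a region of diameter $O(q^2)$ to their right.
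\end{lemma}
\begin{proof}
If the $i$-th port of a rail is matched to a later port of the same rail, we join them by going up to height $i$, right, and down.

Every other pair receives a \emph{color} $(2a,c)\in\Z^2$ with $1\le a\le 4t$ and $1\le c\le t$. We require that pairs sharing a rail differ in $a$, and that pairs sharing a station differ in color. A greedy choice works: the first condition leaves more than $2t^2$ colors, and the second excludes fewer than $2t^2$. Any two colors are at distance less than $9t<|u|$.

For each rail, choose a point $z\in\Lambda_u$ in the square $(k\lambda,0)+[2q,4q]^2$. For each station, choose a \emph{trunk}, that is, a $u$-line parallel to $u$ that enters the box at a height in $[5q,7q]$. It rises by $q$ within the box. Also give each station its own \emph{column}, a $u$-line parallel to $u^\perp$ that passes to the right of all boxes. There are $O(t)$ stations, so the columns fit into the stated region.

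Consider the $i$-th port of a rail, and let $p$ be the color of its pair. Its path goes up to height $i$, right until it is below $z+p$, and up to $z+p$. It continues in direction $u^\perp$ to the translate of the trunk by $p$. If the other port is in the same station, the two paths are joined along this translate. Otherwise they follow their translated trunks to the right, and are joined along the translate by $p$ of the column of the lower station. This gives eight or ten bends.

At a rail, different paths use different horizontal and vertical lines. A segment in direction $u^\perp=(-1,q)$ moves sideways by less than $1$ before it is higher than all axis-parallel segments of its rail. It therefore meets none of those of other paths. The translated trunks are above all axis-parallel segments of their station.

It remains to consider two segments parallel to $u$ or $u^\perp$. For different colors, Property~\ref{prop:coset} applies. Paths of the same color use different boxes, trunks and columns. They meet only where a trunk segment properly crosses a column segment.
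\end{proof}

\begin{theorem}\label{thm:ten}
Every graph with $m$ edges has a $10$-bend RAC drawing on an $O(m)\times O(\sqrt m)$ grid. In particular, $A_{10}(n)=O(n^{3/2})$.
\end{theorem}
\begin{proof}
Take one station with $s=10$ and $t=\lceil\sqrt{2m}\,\rceil$. Give each vertex as many consecutive ports as its degree. Place it one unit below its first port and join it to its ports by straight segments. These segments do not cross. The edges define a matching of the ports, which we draw by Lemma~\ref{lem:station}. The two ports of an edge add at most two bends.
\end{proof}

\section{Every graph with $m$ edges has a RAC drawing of area $O(m^{4/3+\varepsilon})$}\label{sec:upper}

In Theorem~\ref{thm:ten}, a vertex of degree $d$ takes width at least $d$. We now draw every graph in a square of side about $m^{2/3}$.

\begin{theorem}\label{thm:upper}
For every fixed integer $r\ge6$, every graph with $m$ edges has a $(4r+22)$-bend RAC drawing of area $O\bigl(m^{(4r+4)/(3r-5)}\bigr)$.
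\end{theorem}

\subsection{Outline of the construction}

Let $s$ be the least multiple of $10$ that exceeds a large constant depending on $r$ and satisfies $s^{3r-5}\ge4m$. Put $t=s^r$, and define $q$, $\lambda$ and $u$ as in Section~\ref{sec:ten}. Asymptotic notation refers to $s\to\infty$; note that $q=o(\lambda)$. Our drawing has diameter $O(q^2)=O(s^{2r+2})$, which gives the claimed area.

A \emph{hub} is a vertex of degree more than $t^2$. We lead the edges of each hub to ports of stations, along paths called \emph{strands}. The strands leave a hub in groups of $t$, each group with its own slopes. In the first step, we merge these into groups of $t^2$. In the second step, we change the slopes of all groups to those of $u$ and $u^\perp$. In the final step, we apply Lemma~\ref{lem:station}.

\subsection{Cables and joints}

A \emph{frame} is a primitive vector $v$ with $q\le|v|\le3q$ that points to the right and has slope in $(0,2/s^4]$. For example, $u$ is a frame. The \emph{packet} of $v$ consists of the points $p_{ij}$ for $0\le i,j<t$, where $p_{ij}$ is a grid point nearest to $10(iv+jv^\perp)/|v|$. Fixing $j$ gives a \emph{row} of the packet, and fixing $i$ gives a \emph{column}. The diameter of the packet is less than $15t<|v|$.

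A \emph{cable} with frame $v$ is a tree drawn with edges parallel to $v$ or $v^\perp$. To route strands along it, we move each of its supporting lines to the nearest parallel $v$-line. Each strand follows a path of the resulting tree, translated by its own point of the packet. The strands stay within distance $O(q)$ of the cable, and by Property~\ref{prop:coset} they cross only at right angles. Strands in parts of cables that are $\Omega(\lambda)$ apart do not meet.

We connect cables at their leaves. At such a leaf, the $t$ strands of one row or column end, whichever is perpendicular to the last edge. Two leaves \emph{face} each other if they are $\Theta(\lambda)$ apart and each last edge points to the other leaf up to an angle $o(1)$. A \emph{joint} connects their strands in order by straight segments.

\begin{prop}\label{prop:joint}
The strands do not cross in a joint or along the two adjacent cable edges. The same holds if one leaf is replaced by a rail whose paths leave vertically upwards.
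\end{prop}
\begin{proof}
Rotate the picture so that one of the last edges is vertical. All segments involved are then within an angle $o(1)$ of vertical. At either leaf, the ends of two consecutive strands differ by more than $8$ horizontally and by less than $2$ vertically. Hence the signed horizontal distance of the two strands is positive at the height of each of their four bends. It is linear between these heights and constant beyond them.
\end{proof}

\subsection{Leaving the hubs}

A hub of degree $d$ gets $\lceil d/t^2\rceil$ \emph{sectors}. In total there are $K\le4m/t^2\le t/s^5$ sectors. Place the hubs at $(0,1),(0,2),\dots$, and number the sectors by $1,\dots,K$ so that higher hubs have larger numbers.

By Chebyshev's estimate, $[q,2q]$ contains $\Omega(q/\log q)\ge t$ primes. For each of $t$ such primes $x$, sector $k$ takes an integer vector $(x,y)$ with slope in $[ks^2/q,(ks^2+1)/q]$. Since $0<y<x$, these vectors are primitive, and they are frames. Any two frames form an angle of at least $1/(9q^2)$, as their determinant is a nonzero integer.

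Let $v_0,\dots,v_{t-1}$ be the frames of a sector, by decreasing slope. The $j$-th \emph{thin cable} starts at the hub, runs in direction $v_j$ for a length of $70q^2+j\lambda$, turns left, and continues for a length of $\lambda$. It carries the $t$ strands of row $0$, where $v_j$-lines are taken with the hub as the origin. We change the beginning of each strand: the strand of $p_{i0}$ goes straight from the hub to $20q\,v_j+p_{i0}$ and follows the cable from there. These first bends are within distance $61q^2$ of the hub, well before any left turn.

\begin{prop}\label{prop:fan}
Up to their left turns, the strands meet only at the hubs.
\end{prop}
\begin{proof}
Seen from the hub, the strands of a thin cable with frame $v$ stay in the wedge of half-angle $1/(20q^2)$ around $v$. These wedges are disjoint except for their apices. This includes wedges of different hubs, since higher hubs have steeper wedges.

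Within one wedge, write points as $\xi v+Iv^\perp/|v|^2$. The first bend of strand $i$ has $\xi_i\in[20q,20q+1]$ and an integer $I_i$ with $|I_i|\le3q$. The $I_i$ are distinct, because the packet has diameter less than $|v|$. The strand is the graph of the function $\xi\mapsto I_i\min\{\xi/\xi_i,1\}$. For integers $0\le I<I'\le3q$ we have $I/(20q)<I'/(20q+1)$. Hence these functions are strictly ordered for $\xi>0$ when the $I_i$ are nonnegative. Negative values are symmetric, and opposite signs are immediate.
\end{proof}

The left turns of a sector are $\lambda-o(\lambda)$ apart. When the $j$-th thin cable turns, the steeper ones of its sector have already ended, and its strands move away from the wedges of the others. In this part of the drawing, the wedges of one sector have total width $O(q)$, while different sectors are $\Omega(s\lambda)$ apart. So strands of different thin cables do not cross.

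Each sector has one \emph{thick cable}, with frame $v_0$. Its trunk is parallel to the ray of $v_0$, at distance $3\lambda$ to the left of it. For each $j$, a branch of length $\lambda$ leaves the trunk towards this ray, at position $70q^2+j\lambda$ along it, and carries row $j$. The branch faces the end of the $j$-th thin cable, and we connect them by a joint. The $K$ trunks continue to the right. They are at least $10\lambda$ apart, and steeper ones are higher.

\subsection{Changing the frame}\label{sec:frame}

Each thick cable will be connected by $t$ joints to an \emph{output cable} with frame $u$. Different cables must not meet, so we arrange the joints recursively.

Put $L_i=s^{r-i}\lambda$, so that $L_0=q^2$. A \emph{cell} of level $i\in\{0,\dots,r-2\}$ is a rectangle $[0,L_i]\times[0,10L_{i+1}]$ in its own coordinates. If $i<r-2$, its \emph{input axis} is the line $y=L_{i+1}$ and its \emph{output axis} is $y=9L_{i+1}$, both directed by increasing $x$. The band $4.5L_{i+1}\le y\le5.5L_{i+1}$ of the cell is tiled by $s^2/10$ \emph{children}. These are cells of level $i+1$, rotated counterclockwise by $90^\circ$. In a cell of level $r-2$, called a \emph{site}, the long center line serves as both axes. The input axis ends $\lambda/2$ before the center, and the output axis starts $\lambda/2$ after it.

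Extend the input axis of each child backwards to that of its parent, and its output axis forwards to that of its parent. We obtain two disjoint plane trees. The input tree makes only left turns, and the output tree only right turns. Place the cell of level $0$ so that its input axis is the part $72q^2\le x\le73q^2$ of the $x$-axis.

There are $(s^2/10)^{r-2}\ge t^2/s^5\ge Kt$ sites. Order the children of each cell along its axes, and order the sites lexicographically. Assign the first $t$ sites to the steepest thick cable, the next $t$ to the second steepest, and so on. A cable \emph{visits} a cell if it has a site in it. A cell of level $i$ contains at most $s^{2(r-2-i)}$ consecutive sites, so at most $s^{r-4-2i}+2$ cables visit it.

In each cell, every visiting thick cable gets a line near the input axis, parallel or perpendicular to its frame. At level $0$, these lines are the trunks. At level $i>0$, we choose them at spacing $10\lambda$ at distance $5L_i$ behind the cell, which is behind the input axis of the parent. The first line passes through the prolonged axis there, and steeper cables are further to the left. Since a steeper frame is rotated counterclockwise, the lines diverge from there on. In the relevant range, their distance from the axis is
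\[
O\bigl(\lambda(s^{r-4-2i}+2)+L_i/s^4\bigr)=o(L_{i+1}).
\]
The trunks, too, are within $O(q^2/s^4+\lambda)=o(L_1)$ of their axis. A thick cable turns from its line in a cell onto its line in each child that it visits. Its part in the cell ends with the last such turn.

The output cables are defined in the same way along the output axes. Their lines are parallel to $u$ or $u^\perp$, have spacing $10\lambda$, and have the same order from left to right. The part of an output cable in a cell starts at the first child that it visits.

\begin{prop}\label{prop:apart}
Any two of the thick cables and output cables are $\Omega(\lambda)$ apart.
\end{prop}
\begin{proof}
By the bound above, it suffices to consider two cables along the same axis, or at the junction of a cell and a child. The first case holds by construction.

For the second, let thick cable $C$ be steeper than $C'$. In the cell, $C$ is to the left of $C'$, so its branches move away from $C'$. No child visited by $C$ comes after a child visited by $C'$. In a common child, the line of $C$ is to the left of that of $C'$, so it comes earlier along the axis of the cell. Thus $C$ ends $\Omega(\lambda)$ before the first branch of $C'$.

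Rotating the cells by $180^\circ$ and reversing the direction of travel exchanges the two trees. It reverses both the order of the sites and the order from left to right. So the same argument applies to the output cables.
\end{proof}

In each assigned site, both lines are within $O(L_{r-2}/s^4)=o(\lambda)$ of the center line. The two leaves face each other, and we connect them by a joint. The $t$ sites of a cable use its $t$ rows or its $t$ columns, so all $t^2$ strands pass to the output cable.

\subsection{Completing the drawing}

The output cables leave the cell of level $0$ along lines of slope $1/q$ that are $10\lambda$ apart. For each of them, place a station with origin at $x=74q^2$, at height $2\lambda+O(1)$ above the cable. The cable sends a branch of length $\lambda$, carrying one row, towards each rail, and it ends with the last branch. It rises by only $q$ along the station. So each branch faces its rail, and we connect them by a joint. The boxes of the stations, and the region to their right, are free of cables.

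Now every hub of degree $d$ is connected to at least $d$ ports, and we erase its surplus strands. The other vertices are packed greedily into at most $4m/t^2+1$ further stations, placed above the previous ones at spacing $10\lambda$. They are joined to their ports as in Theorem~\ref{thm:ten}. Lemma~\ref{lem:station} completes the edges.

By Properties~\ref{prop:joint}, \ref{prop:fan} and~\ref{prop:apart}, every crossing is within one cable or comes from Lemma~\ref{lem:station}. Hence the drawing is RAC, and its diameter is $O(q^2)$. A strand has two bends in its thin cable, $r-1$ in its thick cable, $r-1$ in its output cable, and two in each of its three joints. So an edge has at most $2(2r+6)+10=4r+22$ bends. This proves Theorem~\ref{thm:upper}.\qed

\section{Some planar graphs need area $n^{4/3-o(1)}$}\label{sec:lower}

In this section, we show that the exponent $4/3$ cannot be improved with any constant number of bends. Logarithms are binary.

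\begin{theorem}\label{thm:lower}
For every $b$ there is a constant $c$ such that $A_b(n)=\Omega\bigl(n^{4/3}/(\log n)^c\bigr)$.
\end{theorem}

We use two graphs. The first excludes flat drawings. Let $T_k$ be the $k\times k$ grid graph with every edge replaced by $k$ paths of length two.

\begin{lemma}\label{lem:flat}
Every RAC drawing of $T_k$, with any number of bends, has $\Omega(k)$ rows and $\Omega(k)$ columns.
\end{lemma}

\noindent The second excludes small drawings without a long side.

\begin{lemma}\label{lem:hub}
For every $b$ there is a constant $c$ such that every $b$-bend RAC drawing of $K_{2,n}$, $n\ge4$, on a $W\times H$ grid with $W\ge H$ satisfies $n\le(\log n)^c\bigl(W+(WH)^{3/4}\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The disjoint union of $T_k$ and $K_{2,k^3}$ is planar and has $\Theta(k^3)$ vertices. Consider a drawing of it with $W\ge H$. By Lemma~\ref{lem:hub}, one of $W$ and $(WH)^{3/4}$ is at least $k^3/(\log k)^{O(1)}$. By Lemma~\ref{lem:flat}, $H=\Omega(k)$. In both cases, $WH\ge k^4/(\log k)^{O(1)}$.
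\end{proof}

\subsection{Drawings with few rows}

We adapt the sweep that bounds the pathwidth of a planar graph by the height of its drawing; see~\cite{FLW}.

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
By symmetry, it suffices to bound the number $H$ of rows. A \emph{node} is a point on a row that is a vertex, a bend, or a point of a non-horizontal segment. We add a dummy node at both ends of each row. A \emph{piece} is the part of a non-horizontal segment between two consecutive rows. If two pieces cross, exactly one of them has slope in $(-1,1]$. We \emph{mark} it and call the other one \emph{steep}. Steep pieces are never marked, and unmarked pieces do not cross each other.

A steep piece has length at most $\sqrt2$, and its primitive direction has length at most $\sqrt2H$. The pieces that cross it are therefore at least $1/(\sqrt2H)$ apart, and there are at most $2H+1$ of them.

Let $d$ be a segment between consecutive rows that crosses no unmarked piece. We claim that $d$ crosses at most $4(2H+1)$ marked pieces. Each of them is crossed by a steep piece weakly to the left or to the right of $d$, and has its upper end to the left or to the right of $d$. This gives four symmetric classes. In the class where both are on the right, take the piece whose upper end is leftmost. Its steep piece crosses every member of the class, and the claim follows.

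Extend the unmarked pieces to a triangulation of each strip between consecutive rows, using all nodes. A \emph{cut} is a path in this triangulation with one node on each row. Unless a cut is rightmost, one of its nodes can advance to the next node of its row. Indeed, the triangle directly to the right of a cut edge, if it exists, has its horizontal side on one of the two rows. Direct the edge towards that row. Following directed edges leads to a node whose cut edges all point to it, and this node can advance.

Hence some cut has exactly $\lfloor k^2/2\rfloor$ vertices of the grid graph strictly to its left. At least $k/2$ edges of the grid graph leave this set, and at most $4H$ of them end on the cut. Each of the others gives $k$ paths that meet the cut, either in a node or in a marked piece. A node lies on at most two of these paths. Thus $k(k/2-4H)\le2H+4H(2H+1)$, and $H=\Omega(k)$.
\end{proof}

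\subsection{Counting corners}

The next lemma bounds the number of paths that can turn in the same region with few intersections. We state it for an arbitrary lattice, because we will rescale the two axes differently.

\begin{lemma}\label{lem:corner}
For every $B$ there is a constant $C$ with the following property. Let $\Lambda$ be a lattice in the plane with determinant $D$, whose shortest nonzero vector has length $\mu$, and let $0<\eta\le1/2$. Consider $N$ polygonal paths in a disk of radius $\rho$. Suppose that each has at most $B$ segments and a convex hull of area at least $\eta\rho^2$, and that all bends are distinct points of $\Lambda$. If at most $gN$ pairs of paths share a point interior to both, then
\[
N\le\eta^{-C}\Bigl(1+\rho/\mu+\rho\sqrt{g/D}\Bigr).
\]
\end{lemma}
\begin{proof}
Scale so that $\rho=1$, and put $\beta=\eta/(100B^2)$.

\emph{Each path has a corner.} Choose $\sigma\in\{\beta,\beta^7,\dots,\beta^{6B+1}\}$ such that no segment of the path has length in $[\sigma\beta^6,\sigma)$. Call a segment \emph{long} if its length is at least $\sigma$. There are two long segments, with no long segment between them, whose lines form an angle of at least $\beta$. Otherwise the path lies in a strip of width $3B^2\beta$, and its hull has area at most $6B^2\beta<\eta$. The \emph{corner} consists of the part between these two segments, called the \emph{core}, and of the two adjacent \emph{legs} of length $\sigma$. The core may be a single bend, and its diameter is at most $B\sigma\beta^6$.

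By the pigeonhole principle, we keep an $\eta^{O(1)}$ fraction of the corners such that they have the same $\sigma$, their cores lie in one disk of radius $2B\sigma\beta^6$, and the directions of corresponding legs agree up to $\beta^6$. There is an arc of length $\beta/2$ of unit linear functionals that decrease at rate at least $\beta/5$ along all legs, away from the cores. On a corner, each of them is maximized at a bend of the core. Divide the arc into $2B$ equal parts. For each corner, some part has a single bend as a maximizer throughout, since each bend is a maximizer on an interval. We keep the corners for which the same part $F$ works, and call that bend the \emph{apex}. Let $N'\ge\eta^{O(1)}N$ be the number of corners kept.

\emph{Incomparable apices force an intersection.} Write $p\prec p'$ if $f(p)<f(p')$ for all $f\in F$. If two apices are incomparable, then $f(p)=f(p')$ for some $f\in F$. The line $f=f(p)-\sigma\beta/10$ meets each leg of both corners once and misses the cores. On this line, the two legs of a corner bound an interval of length at least $\sigma\beta^2/30$. Corresponding ends of the two intervals differ by at most $100B\sigma\beta^5$. So the intervals overlap.

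Suppose that the parts of the two corners above this line are disjoint. Then one of them starts inside the interval of the other, and is enclosed by the other part and its interval. Its maximum of $f$ is then strictly smaller, a contradiction. Hence at most $gN$ pairs of apices are incomparable.

\emph{Many apices are close together.} We may assume $N'\ge3$. Put $g'=gN/N'$ and $M=\min\{N',\lceil8g'\rceil+3\}$. We claim that some $M$ apices form a set of diameter $d\le\eta^{-O(1)}M/N'$. This is trivial if $N'<4M$. Otherwise, discard the apices that are incomparable to more than $4g'$ others, which removes at most half of them. Let $f_1$ and $f_2$ be the ends of $F$, and sort the remaining apices by $f_1$. An apex between two incomparable ones is incomparable to one of them, so at most $8g'$ apices lie between them. Split the sequence into groups of $M$, and keep every second group. These $\Omega(N'/M)$ groups have disjoint ranges of $f_1$ and disjoint ranges of $f_2$. In one of them both ranges have length $O(M/N')$, which proves the claim.

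If these $M$ lattice points are collinear, then $(M-1)\mu\le d$, and so $N'\le\eta^{-O(1)}/\mu$. Otherwise Pick's theorem gives $(M-2)D/2\le d^2$, and so $N'\le\eta^{-O(1)}\sqrt{M/D}$. Since $M\le\eta^{-O(1)}g+4$ and $D\ge\mu^2/2$, the lemma follows.
\end{proof}

\subsection{Drawings of $K_{2,n}$}

We now prove Lemma~\ref{lem:hub}. We follow each path between the two vertices of degree $n$ until it first changes direction substantially. Up to that point, most paths stay close to a line. This limits the number of paths that the next segment can cross, and Lemma~\ref{lem:corner} then limits the number of paths that can turn.

We may assume $W\le n$. Constants may depend on $b$, and $x\lesssim y$ means $x\le(\log n)^{O(1)}y$. Let the origin $o$ be a vertex of degree $n$. Each of the $n$ paths from $o$ to the other such vertex has at most $B=2b+2$ segments.

\paragraph{Stems and hooks.}
We keep a constant fraction of the paths that have the same number of segments, and whose $i$-th segments have the same direction up to $10^{-B-3}$, for every $i$. Fix one of them. Choose $\alpha\in\{10^{-2},\dots,10^{-B-1}\}$ such that none of its segments forms an angle in $(\alpha,10\alpha]$ with its first one, where angles are taken between lines. Let $j$ be maximal such that this angle is at most $\alpha$ for the first $j$ segments.

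The \emph{stem} of a path consists of its first $j$ segments. Any two stem segments form an angle of at most $3\alpha$, so stems do not cross. If the stems are the entire paths, Property~\ref{prop:frati} gives $n=O(W)$. Otherwise we call the next segment the \emph{hook}. Hooks do not cross each other, and each forms an angle of at least $8\alpha$ with every stem segment.

The \emph{tip} of a stem is a point of it farthest from $o$; it is a grid point. We keep $N\gtrsim n$ paths such that, for some powers of two $1\le\ell\le L$, the tips have distance in $[L,2L]$ from $o$, and the minimum of $L$ and the length of the hook is in $[\ell,2\ell]$. Shorten each hook to length $\ell$. Put
\[
h=\min\{H,L\},\qquad A=Lh .
\]
Then $L\le2W$ and $A\le2WH$. All stems and hooks lie in $[-3L,3L]\times[-3h,3h]$, so $N=O(A)$. It suffices to derive a contradiction from
\begin{equation}\label{eq:assume}
N\ge P^2\bigl(L+A^{3/4}\bigr),
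\end{equation}
where $P$ is a sufficiently large power of $\log n$. The factors hidden in $\lesssim$ will not depend on $P$.

\paragraph{Rescaling.}
Let $1/L\le w=O(h)$. Round the direction from $o$ to each tip to the nearest multiple of $w/L$, and let $\Phi_w$ be the set of resulting directions. They are within $O(h/L)$ of horizontal, so $|\Phi_w|=O(h/w)$. For $\varphi\in\Phi_w$, let $S_{\varphi,w}$ be the linear map that rotates $\varphi$ to the positive $x$-axis and then divides $x$ by $L$ and $y$ by $w$. The image of $\Z^2$ has determinant $1/(Lw)$. Let $1/\kappa(\varphi,w)$ be the length of its shortest nonzero vector. Then $\kappa(\varphi,w)=\Omega(\sqrt{Lw})$ and $\kappa(\varphi,w)=O(L)$.

\begin{claim}\label{cl:sum}
$\sum_{\varphi\in\Phi_w}\kappa(\varphi,w)\lesssim L+A/\sqrt{Lw}$.
\end{claim}
\begin{proof}
If $\kappa(\varphi,w)\ge X$, there is a primitive vector $\delta$ such that $X\delta$ has component at most $L$ along $\varphi$ and at most $w$ across it. Hence $|\delta|=O(L/X)$, and the $y$-coordinate of $\delta$ is $O(h/X)$ in absolute value. The line of $\delta$ forms an angle $O(w/(X|\delta|))$ with $\varphi$, so one vector $\delta$ serves $O(L/(X|\delta|))$ directions.

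The vectors $(\pm1,0)$ thus serve $O(L/X)$ directions. For each of the $O(h/X)$ nonzero $y$-coordinates, the sum of $1/|\delta|$ is $O(\log n)$. So $\lesssim L/X+A/X^2$ directions have $\kappa(\varphi,w)\ge X$. Multiply by $2X$ and sum over the $O(\log n)$ values $X=2^i\sqrt{Lw}$ with $i\ge0$. The remaining directions contribute $O(h/w)\sqrt{Lw}=O(A/\sqrt{Lw})$.
\end{proof}

\paragraph{Most stems are narrow.}
Define $\omega$ by $\sqrt{L\omega}=PA/N$. Then $\sqrt{L\omega}=\Omega(P)$. By~\eqref{eq:assume} and $A\le L^2$, we also have $\omega\le1/P^2$.

The \emph{width} of a stem is its largest distance from the line through $o$ and its tip. Consider the stems of width in $(w,2w]$, where $w=2^i\omega$ and $i\ge0$. Their hulls have area at least $Lw/2$, so $w=O(h)$. If such a stem has rounded direction $\varphi\in\Phi_w$, its image under $S_{\varphi,w}$ lies within distance $O(1)$ of $o$ and has a hull of area at least $1/2$. By Lemma~\ref{lem:corner} with $g=0$, there are $O(\kappa(\varphi,w))$ such stems. By Claim~\ref{cl:sum}, the number of stems of width more than $\omega$ is $\lesssim L+N/P\lesssim N/P$. This is at most $N/4$, and we discard these stems.

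The remaining stems with rounded direction $\varphi\in\Phi_\omega$ form the \emph{bundle} of $\varphi$. They lie in the \emph{strip} of $\varphi$, which consists of the points within distance $3\omega$ of the line through $o$ in direction $\varphi$. Call $\varphi$ \emph{exceptional} for a hook if this line forms an angle of at most $100\omega/L$ with the normal of the hook. Each hook has $O(1)$ exceptional directions.

\begin{claim}\label{cl:cross}
There is an integer $k_\varphi\lesssim\kappa(\varphi,\omega)$ such that every hook for which $\varphi$ is not exceptional crosses at most $k_\varphi$ stems of the bundle of $\varphi$.
\end{claim}
\begin{proof}
Apply $S_{\varphi,\omega}$, and put $\mu=1/\kappa(\varphi,\omega)=O(1/P)$. Suppose that the hook crosses a stem at a point $c$. The crossed segment was normal to the hook, so its slope is now at least $100$ in absolute value. Its length is at least $\mu$. The stem lies in $[-2,2]\times[-3,3]$. One of $o$ and the tip, call it $e$, has horizontal distance at least $0.4$ from $c$. So the line $ce$ has slope at most $15$ in absolute value, and it forms an angle of at least $1/20$ with the crossed segment.

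Let $c_0$ be a point of the crossed segment at distance $\mu/2$ from $c$. Walk along the stem from $c$ to $e$. For $i\ge1$, let $c_i$ be the first point at distance $2^i\mu/2$ from $c$, as long as this is less than $|e-c|$. End the sequence with $e$. It has $O(\log n)$ terms, so for some $i$ the lines $cc_i$ and $cc_{i+1}$ form an angle $\Omega(1/\log n)$. Put $\rho=|c_{i+1}-c|\ge\mu/2$. The shortest subpath of the stem that contains $c$, $c_i$ and $c_{i+1}$ stays within distance $O(\rho)$ of $c$. Its hull has area $\Omega(\rho^2/\log n)$.

Group these subpaths by the value of $\rho$ up to a factor of two. The points $c$ lie on one segment of length $O(1)$. So each group splits into $O(1/\rho)$ families, each inside a disk of radius $O(\rho)$. By Lemma~\ref{lem:corner} with $g=0$, each family has $\lesssim\rho/\mu$ members. There are $O(\log n)$ groups, which gives $\lesssim1/\mu$ crossed stems.
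\end{proof}

\paragraph{Hooks cross few stems.}
In the bundle of $\varphi$, let $x$ denote the unscaled coordinate along $\varphi$, and let $C_0$ be a large constant. Take the $k_\varphi+C_0$ stems with the largest maximum of $x$, and the $k_\varphi+C_0$ stems with the smallest minimum of $x$; take all stems if there are fewer. We call these stems \emph{guards}, and the others \emph{good}. By Claim~\ref{cl:sum}, there are $\lesssim N/P$ guards in total. So at least $N/2$ stems are good.

\begin{claim}\label{cl:few}
Every hook crosses $O(1+\omega\ell)$ good stems.
\end{claim}
\begin{proof}
Let a hook $\tau$ cross a good stem of the bundle of $\varphi$ at a point $c$. The longest segment of this stem has length at least $L/B$ and lies in the strip, so it is nearly parallel to $\varphi$. The crossed segment is within $3\alpha$ of it. Hence $\tau$ forms an angle of at least $\pi/4$ with $\varphi$, and its line meets the strip in a segment $\tau'$ of length less than $9\omega$.

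We show that $\varphi$ is exceptional for $\tau$, or $c$ is within $20\omega$ of $o$ or of an end of $\tau$. Suppose not. Then $\tau'$ is interior to $\tau$, and $|x(c)|>19\omega$. Say $x(c)>0$; the other case uses the other guards. The $k_\varphi+C_0$ guards with the largest maxima all reach $x(c)$. Each attains its maximum at a grid point of its own in the strip. As $\omega\le1$, only $O(1)$ of these maxima are at most $x(c)+9\omega$. All the other such guards run inside the strip from $o$ to a point beyond $\tau'$, and so they cross $\tau$. This contradicts Claim~\ref{cl:cross}.

Thus the crossings of $\tau$ with good stems lie in $O(1)$ subsegments of length $O(\omega)$. Let $v$ be a primitive normal of $\tau$. Then $|v|$ is at most the original length of the hook. It is also at most $4L$, since a stem segment is parallel to $v$. So $|v|\le8\ell$, and the crossings are at least $1/(8\ell)$ apart.
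\end{proof}

\paragraph{The final count.}
Extend each good stem by its hook. The resulting path has two segments, of lengths at least $L/B$ and $\ell$, at an angle of at least $8\alpha$. Its hull has area $\Omega(L\ell)$, and in particular $\ell=O(h)$.

Group these paths by their rounded direction $\varphi\in\Phi_\ell$. Since $\omega\le\ell\le L$, the map $S_{\varphi,\ell}$ sends a group into a disk of radius $O(1)$, and the hulls then have area $\Omega(1)$. Two paths share an interior point only if the hook of one crosses the stem of the other. By Claim~\ref{cl:few}, Lemma~\ref{lem:corner} applies with $g=O(1+\omega\ell)$. So the group has $O\bigl(\kappa(\varphi,\ell)+\sqrt{gL\ell}\bigr)$ members. Summing over the $O(h/\ell)$ groups with Claim~\ref{cl:sum}, we obtain
\[
N\lesssim L+\frac{A}{\sqrt{L\ell}}+\frac h\ell\sqrt{(1+\omega\ell)L\ell}
\lesssim L+h\sqrt L+h\sqrt{L\omega}.
\]
Since $h\le L$, we have $h\sqrt L\le A^{3/4}$ and $h\le A^{1/2}$. By~\eqref{eq:assume}, $h\sqrt{L\omega}\le PA^{3/2}/N\le A^{3/4}$. Hence $N\lesssim L+A^{3/4}$, which contradicts~\eqref{eq:assume} for large $P$. This proves Lemma~\ref{lem:hub}.\qed

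\medskip
\noindent Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the following.

\begin{corollary}
The infimum of all $\gamma$ such that $A_b(n)=O(n^\gamma)$ for some constant $b$ is $4/3$.
\end{corollary}

\section{Conclusion and Open Problems}

We proved that all planar graphs have RAC drawings of subquadratic area with a constant number of bends per edge. With $b$ bends, for $b$ a large constant, the worst-case area lies between $n^{4/3-o(1)}$ and $n^{4/3+O(1/b)}$. The following questions remain open.

\begin{itemize}
\item Does one fixed number of bends give area $n^{4/3+o(1)}$ for all planar graphs?
\item What is the least $b$ with $A_b(n)=o(n^2)$? By~\cite{ACDFKS} and Theorem~\ref{thm:ten}, it is between $1$ and $10$.
\item Can the logarithmic factor in Theorem~\ref{thm:lower} be removed? Does a bound of the form $n^{1+\Omega(1)}$ hold if the number of bends is unrestricted?
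\item What is the area requirement of planar graphs if all crossing segments must be horizontal or vertical?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{apRAC}
P.~Angelini, M.~A. Bekos, J.~Katheder, M.~Kaufmann, M.~Pfister, and T.~Ueckerdt.
Axis-parallel right angle crossing graphs. arXiv:2306.17073, 2023.

\bibitem{ACDFKS}
P.~Angelini, L.~Cittadini, G.~Di~Battista, W.~Didimo, F.~Frati, M.~Kaufmann, and A.~Symvonis.
On the perspectives opened by right angle crossing drawings.
\emph{J. Graph Algorithms Appl.}, 15(1):53--78, 2011.

\bibitem{Subquadratic}
P.~Angelini, G.~Di~Battista, W.~Didimo, F.~Frati, S.-H. Hong, M.~Kaufmann, G.~Liotta, and A.~Lubiw.
Large angle crossing drawings of planar graphs in subquadratic area.
In \emph{Computational Geometry (EGC 2011)}, LNCS 7579, pages 200--209. Springer, 2012.

\bibitem{BCL}
T.~Biedl, T.~M. Chan, and A.~L\'opez-Ortiz.
Drawing $K_{2,n}$: A lower bound.
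\emph{Inform. Process. Lett.}, 85(6):303--305, 2003.

\bibitem{DEL}
W.~Didimo, P.~Eades, and G.~Liotta.
Drawing graphs with right angle crossings.
\emph{Theoret. Comput. Sci.}, 412(39):5156--5166, 2011.

\bibitem{DLM}
W.~Didimo, G.~Liotta, and F.~Montecchiani.
A survey on graph drawing beyond planarity.
\emph{ACM Comput. Surv.}, 52(1):4:1--4:37, 2019.

\bibitem{FLW}
S.~Felsner, G.~Liotta, and S.~Wismath.
Straight-line drawings on restricted integer grids in two and three dimensions.
\emph{J. Graph Algorithms Appl.}, 7(4):363--398, 2003.

\bibitem{FK}
H.~F\"orster and M.~Kaufmann.
On compact RAC drawings.
In \emph{ESA 2020}, LIPIcs 173, pages 53:1--53:21, 2020.

\bibitem{Frati}
F.~Frati.
Lower bounds on the area requirements of series-parallel graphs.
\emph{Discrete Math. Theor. Comput. Sci.}, 12(5):139--174, 2010.

\bibitem{FPP}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
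\emph{Combinatorica}, 10(1):41--51, 1990.

\bibitem{Leiserson}
C.~E. Leiserson.
Area-efficient graph layouts (for VLSI).
In \emph{FOCS 1980}, pages 270--281, 1980.

\bibitem{RE}
Z.~Rahmati and F.~Emami.
RAC drawings in subcubic area. arXiv:2001.02867, 2020.

\bibitem{Valiant}
L.~G. Valiant.
Universality considerations in VLSI circuits.
\emph{IEEE Trans. Comput.}, 30(2):135--140, 1981.

\end{thebibliography}
\end{document}
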